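\documentclass[notitlepage,leqno,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathsf{P}_\rho}

\title{Area-constrained Willmore tori of small area without curvature assumptions, and minimizers of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

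\begin{document}
\maketitle

\begin{abstract}
We prove that every closed Riemannian three-manifold contains an area-constrained Willmore torus of each sufficiently small area, and that the torus can be taken embedded if the manifold is orientable and not diffeomorphic to $S^3$. On these manifolds no condition on the metric is needed, in contrast with the existence theorem of Ikoma, Malchiodi and Mondino. The tori are thin tubes around closed geodesics, which may be degenerate. We also prove that, on any closed three-manifold, the Willmore energy has a smooth embedded minimizer of any prescribed genus and small prescribed area, unless all minimizing spheres of that area are totally umbilic.
\end{abstract}

\begin{center}
{\bf AMS subject classification:} 49Q10, 53C21, 53C22, 53C42, 35J60.
\end{center}

\section{Introduction}

Throughout the paper $(M,g)$ is a smooth, closed, connected Riemannian three-manifold. The \emph{Willmore energy} of a closed surface $\Sigma$ immersed in $M$ is
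\[
W(\Sigma)=\int_\Sigma H^2\,d\sigma ,
\]
where $H$ is the trace of the second fundamental form $A$. Critical points of $W$ at fixed area are called \emph{area-constrained Willmore surfaces}. With $n$ a unit normal and $\Ao$ the trace-free part of $A$, they solve
\begin{equation}\label{eq:EL}
\Delta H+H|\Ao|^2+H\,\Ric(n,n)=\mathrm{const}\cdot H .
\end{equation}
They are also the critical points at fixed area of the Hawking mass $|\Sigma|^{1/2}(16\pi-W(\Sigma))/(64\pi^{3/2})$.

In $\R^3$, the infimum $\beta_p$ of the energy over closed orientable surfaces of genus $p$ is attained, by work of Simon \cite{Si} and Bauer--Kuwert \cite{BK}. One has $\beta_0=16\pi$ and, by Marques--Neves \cite{MN}, $\beta_1=8\pi^2$. In curved manifolds most existence results concern spheres. Lamm--Metzger \cite{LM} found minimizing spheres of each small area, and Mondino--Rivi\`ere \cite{MR} developed a general variational and regularity theory. In higher genus, Chen--Li \cite{CL} studied minimizers in a class of stratified branched surfaces.

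Smooth embedded tori were constructed by Ikoma, Malchiodi and Mondino. They proved in \cite[Theorem 1.1]{IMM1} that $M$ contains an embedded area-constrained Willmore torus of each small area if
\begin{equation}\label{eq:A1}
3\max_{P\in M,\,|\nu|=1}\big(\Sc_P-\Ric_P(\nu,\nu)\big)>2\max_M\Sc
\end{equation}
or
\begin{equation}\label{eq:A2}
3\min_{P\in M,\,|\nu|=1}\big(\Sc_P-\Ric_P(\nu,\nu)\big)<2\min_M\Sc .
\end{equation}
In \cite{IMM2} they obtained further tori by Morse theory, under non-degeneracy conditions on the curvature. Their surfaces are perturbations of small M\"obius images of the Clifford torus, and the hypotheses keep them from degenerating to spheres. Both \eqref{eq:A1} and \eqref{eq:A2} fail, for instance, when the sectional curvature takes its largest and its smallest value at isotropic points.

Our first result has no curvature hypothesis.

\begin{thm}\label{t:1}
For every closed $(M,g)$ there is $a_0>0$ such that, for every $a\in(0,a_0)$, $M$ contains a smooth immersed area-constrained Willmore torus $\Sigma_a$ of area $a$. If $M$ is orientable, $\Sigma_a$ can be taken \emph{embedded} in each of the following cases:
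\begin{itemize}
\item[(i)] $M$ is not diffeomorphic to $S^3$, and $g$ is arbitrary;
\item[(ii)] $g$ has a simple non-degenerate closed geodesic.
\end{itemize}
More precisely, there is $\ell>0$ such that $W(\Sigma_a)=4\pi^2\ell^2/a+O(1)$, and as $a\to0$ the tori converge along subsequences, in Hausdorff distance, to closed geodesics of length $\ell$.
\end{thm}

Condition (ii) is generic, see Rademacher \cite{Ra}. Our second result concerns surfaces of bounded energy, as in \cite{IMM1}. It applies to every $M$ and every genus, and it gives global minimizers. Let $w_p(a)$ be the infimum of $W$ over smooth immersions into $M$, of area $a$, of the closed orientable surface of genus $p$.

\begin{thm}\label{t:2}
For every closed $(M,g)$ and every $p\ge1$ there is $a_p>0$ such that, for $a\in(0,a_p)$, the infimum $w_p(a)$ is attained by a smooth embedded surface in each of the following cases:
\begin{itemize}
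\item[(a)] some sphere attaining $w_0(a)$ is not totally umbilic;
\item[(b)] $\Ric$ is not a multiple of $g$ at some maximum point of $\Sc$;
\item[(c)] there is no maximum point $P$ of $\Sc$ at which the quartic form $\nu\mapsto(\nabla^2_{\nu,\nu}\Ric)_P(\nu,\nu)$ is divisible by $|\nu|^2$;
\item[(d)] $p=1$ and \eqref{eq:A1} holds.
\end{itemize}
\end{thm}

\begin{rem}
We do not prove that \emph{embedded} tori of every small area exist in every closed three-manifold. Some metrics on $S^3$ and on non-orientable manifolds are not covered (see also Remark \ref{r:nonor}). By the two theorems, an orientable counterexample would be a three-sphere with no simple non-degenerate closed geodesic, containing totally umbilic minimizing spheres of arbitrarily small area. By \cite{IMM1} it would also violate \eqref{eq:A2}.
\end{rem}

We now describe the proofs and the plan of the paper. A tube of small area $a$ around a curve of length $L$ has energy about $4\pi^2L^2/a$, so one expects critical tubes near closed geodesics. M\"obius degeneration plays no role for such surfaces. Tubes of constant mean curvature around non-degenerate geodesics were constructed by Mazzeo--Pacard \cite{MP}, who had to avoid a sequence of resonant radii. Here there is no resonance, because the round cylinder is stable for the Willmore energy plus the appropriate multiple of the area. This fact is familiar from the physics of membrane tethers \cite{OH,DJP}. To allow degenerate geodesics, in Section \ref{s:pre} we replace the loop space by a finite-dimensional model, obtained by a penalization of Moreau--Yosida type. Section \ref{s:red} performs a Lyapunov--Schmidt reduction onto this model.

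Theorem \ref{t:2} rests on the strict inequality
\begin{equation}\label{eq:strict}
w_p(a)<w_0(a)+\beta_p-16\pi .
\end{equation}
The analogous inequality for the isoperimetric constraint in $\R^3$ was introduced by Keller--Mondino--Rivi\`ere \cite{KMR} and proved by Mondino--Scharrer \cite{MS}. In Section \ref{s:exp} we prove \eqref{eq:strict} in cases (a)--(d). For (b) and (d) we extend the energy comparison of \cite{IMM1}. For (a) we adapt the connected sum of Kusner \cite{Ku} and Bauer--Kuwert \cite{BK} to a curved background. Section \ref{s:proof} shows that \eqref{eq:strict} gives compactness and completes both proofs.

\section{Preliminaries}\label{s:pre}

\subsection{A finite-dimensional model of the loop space}

Embed $M$ isometrically in $\R^m$. Put $S^1=\R/\Z$ and $\cH=H^1(S^1,M)$, and let $E(c)=\int|c'|^2$ and $L(c)=\int|c'|$. The symbol $\|\cdot\|$ denotes an $L^2$ norm. Given $\Lambda\ge1$, fix an integer $J$ with $4\pi^2J^2\ge\Lambda$. Let $\Pi$ be the $L^2$ projection onto the space $Y$ of $\R^m$-valued trigonometric polynomials of degree at most $J$. For $y\in Y$ set
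\[
E_y(c)=E(c)+\Lambda\|\Pi c-y\|^2,\qquad \psi(y)=\min_{\cH}E_y .
\]
The function $\psi$ is continuous and has compact sublevels. The quadratic form $q(w)=\|w'\|^2+\Lambda\|\Pi w\|^2$ satisfies
\begin{equation}\label{eq:q}
\Lambda\|w\|^2\le q(w),\qquad \|w\|_\infty^2\le\|w\|^2+2\|w\|\|w'\|\le3\Lambda^{-1/2}q(w).
\end{equation}

\begin{lem}\label{l:model}
Given $E_0>0$, the following holds for $\Lambda$ large. For $y\in\Omega:=\{\psi<E_0\}$, the functional $E_y$ has exactly one critical point $\gamma_y$ below the level $E_0$, and
\begin{equation}\label{eq:convex}
E_y(c)\ge E_y(\gamma_y)+\tfrac12q(c-\gamma_y)\qquad\text{for all }c\in\cH.
\end{equation}
The map $(y,s)\mapsto\gamma_y(s)$ is smooth, and $\nabla\psi(y)=2\Lambda(y-\Pi\gamma_y)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a critical point with $E_y(\gamma)<E_0$. Then $f=-\gamma''+\Lambda(\Pi\gamma-y)$ is normal to $M$, so $|f|\le C|\gamma'|^2+\Lambda|\Pi\gamma-y|$. For $w=c-\gamma$ we have
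\[
E_y(c)-E_y(\gamma)=q(w)+2\int\la f,w\ra .
\]
The component of $w$ normal to $M$ at $\gamma$ is at most $C|w|^2$. Hence, by \eqref{eq:q},
\[
\Big|\int\la f,w\ra\Big|\le CE_0\|w\|_\infty^2+C\sqrt{\Lambda E_0}\,\|w\|_\infty\|w\|\le C(M,E_0)\Lambda^{-1/4}q(w).
\]
For $\Lambda$ large this gives \eqref{eq:convex}, uniqueness, and coercivity of the Hessian of $E_y$ at $\gamma_y$ in $H^1$. Smoothness follows from the implicit function theorem and the differential equation for $\gamma_y$. The formula for $\nabla\psi$ follows by differentiating $\psi(y)=E_y(\gamma_y)$.
\end{proof}

If $y\in\Omega$ is critical for $\psi$, then $\gamma_y$ is a closed geodesic of energy $\psi(y)$. Conversely, a closed geodesic $c$ with $E(c)<E_0$ equals $\gamma_{\Pi c}$. For $y\in\Omega$ and any loop $c$ with $E(c)<E_0$,
\begin{equation}\label{eq:inter}
E(\gamma_y)\le\psi(y),\qquad \psi(\Pi c)\le E(c),\qquad \|\gamma_{\Pi c}-c\|_\infty^2\le6E_0\Lambda^{-1/2}.
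\end{equation}
We take $\Lambda$ so large that $c\mapsto\gamma_{\Pi c}$ is homotopic to the inclusion $\{E<E_0\}\subset\cH$.

\begin{lem}\label{l:stable}
For suitable $E_0$ and $\ell>0$ there is a non-empty compact set $Z\subset\Omega$ of critical points of $\psi$ at level $\ell^2$ with the following property. If $\cU\Subset\Omega$ is an open neighbourhood of $Z$ and $\tilde\psi$ is a smooth function close enough to $\psi$ in $C^2(\cU)$, then $\tilde\psi$ has a critical point $y\in\cU$ with
\[
|\tilde\psi(y)-\ell^2|\le C\|\tilde\psi-\psi\|_{C^2(\cU)}.
\]
In cases (i) and (ii) of Theorem \ref{t:1}, one can choose $Z$ so that $\gamma_y$ is simple for all $y\in Z$.
\end{lem}

\begin{proof}
In each case we define $\ell$ first and then take $E_0=\ell^2+1$.

\emph{Case 1: $\pi_1(M)\ne0$.} By the Poincar\'e conjecture, proved by Perelman \cite{MT}, this covers (i). Let $\ell$ be the least length of a non-contractible loop. A non-contractible loop of this length is simple: otherwise it splits into two shorter loops, one of them non-contractible. The set of $y$ with $\gamma_y$ non-contractible is a union of components of $\Omega$. By \eqref{eq:inter}, the minimum of $\psi$ on this set is $\ell^2$. Let $Z$ be the set of minimum points. On the boundary of a small compact neighbourhood of $Z$ we have $\psi>\ell^2$, so $\tilde\psi$ has an interior minimum in that neighbourhood.

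\emph{Case 2: (ii) holds.} Let $c$ be the given geodesic, $\ell$ its length, and $Z$ the circle $\{\Pi c(\cdot+s):s\in S^1\}$. Suppose $\dot y$ is in the kernel of the Hessian of $\psi$ at $y\in Z$. The corresponding derivative $\dot\gamma$ of $\gamma_y$ satisfies $\Pi\dot\gamma=\dot y$. Differentiating the equation for $\gamma_y$ then shows that $\dot\gamma$ is a periodic Jacobi field, hence a multiple of $\gamma_y'$. So $Z$ is a non-degenerate critical manifold. By the implicit function theorem, the derivative of $\tilde\psi$ along the normal fibres of $Z$ vanishes on a circle at distance $O(\|\tilde\psi-\psi\|_{C^2})$ from $Z$. An extremum of $\tilde\psi$ on this circle is a critical point.

\emph{Case 3: $M$ is diffeomorphic to $S^3$.} We use Birkhoff's min-max. Fix a homotopically non-trivial map $h:S^2\to\cH$, which exists because $\pi_2(\cH)=\pi_3(S^3)$. Let $\ell^2$ be the min-max value of $E$ over its homotopy class. It is positive, since short loops deform to constant loops and $\pi_2(M)=0$. By \eqref{eq:inter}, $\ell^2$ is also the min-max value of $\psi$ over the maps $\eta:S^2\to\Omega$ with $\gamma_\eta$ homotopic to $h$. So the critical set $Z$ at this level is non-empty.

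Let $\chi\in C_c^\infty(\cU,[0,1])$ equal $1$ on an open neighbourhood $\cU'$ of $Z$. The min-max value of $\psi+\chi(\tilde\psi-\psi)$ over the same maps is a critical value, within $\|\tilde\psi-\psi\|_\infty$ of $\ell^2$. On $\Omega\setminus\cU'$ the function $|\psi-\ell^2|+|\nabla\psi|$ has a positive lower bound. Hence the corresponding critical point lies in $\cU'$.
\end{proof}

\subsection{Known facts on the Willmore functional}\label{ss:facts}

This subsection is needed only for Theorem \ref{t:2}. A subscript $0$ marks Euclidean quantities. Let $K=\frac12\Sc-\Ric(n,n)$ be the ambient sectional curvature of the tangent plane. For a surface of genus $p$, the Gauss equation and Gauss--Bonnet give
\begin{equation}\label{eq:GB}
W=2\int|\Ao|^2d\sigma+16\pi(1-p)-4\int K\,d\sigma .
\end{equation}
The density $|\Ao|^2d\sigma$ is conformally invariant. In normal coordinates, on the part of a surface within distance $t$ of the origin, $|A-A_0|\le C(t^2|A|+t)$. Therefore
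\begin{equation}\label{eq:compare}
\big|H^2d\sigma-H_0^2d\sigma_0\big|+\big||\Ao|^2d\sigma-|\Ao_0|^2d\sigma_0\big|\le C(t^2|A|^2+1)\,d\sigma .
\end{equation}

A \emph{weak immersion} is a map in $W^{2,2}\cap W^{1,\infty}$ whose induced metric is bounded below by a smooth metric. Along sequences that satisfy these bounds uniformly and converge weakly, the differentials converge in $L^2$. So the area and $\int K$ converge, while $\int H^2$ and $\int|\Ao|^2$ are lower semicontinuous on every subdomain.

The mollifications of a weak immersion $f$ are uniformly non-degenerate immersions, because $Df$ has vanishing mean oscillation. Their area and curvature integrals converge to those of $f$. Thus \eqref{eq:GB} and $W_0\ge\beta_p$ hold for weak immersions. Also $W\ge w_p(a)$ for a weak immersion of area $a$ into a small ball, since the area of the approximations can be corrected by dilations tending to the identity.

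We use the following results.
\begin{itemize}
\item[(F1)] \cite{Si,BK,LY} The infimum $\beta_p$ is attained by a smooth embedded surface, and $\beta_p<32\pi$. A closed surface in $\R^3$ with $W_0<32\pi$ is embedded.
\item[(F2)] \cite[Theorems 4.1 and 5.1]{KS}, with \cite{BK}. For $p\ge1$ there is $\omega_p\in(\beta_p,32\pi]$ with the following property. Let $f_k$ be genus $p$ immersions into $\R^3$ with $\limsup W_0(f_k)<\omega_p$. After reparametrizing and passing to a subsequence, $f_k=\Theta_k\circ\phi_k$, where $\Theta_k$ is a M\"obius transformation and $\phi_k$ induces a metric $e^{2u_k}\bar g_k$, with $\bar g_k$ converging smoothly to a metric $\bar g$ and $\sup_k\|u_k\|_\infty<\infty$.
\item[(F3)] \cite{LM} For small $a$, $w_0(a)$ is attained by a smooth sphere. Closed connected surfaces in $M$ satisfy $\operatorname{diam}\Sigma\le C(|\Sigma|^{1/2}W(\Sigma)^{1/2}+|\Sigma|)$.
\item[(F4)] \cite{MR} A weak immersion into $M$ that is critical for $W-\mu\,\mathrm{Area}$, with $\mu\in\R$, is smooth in conformal coordinates. This is the local regularity theory of \cite[Theorem I.2]{MR}, in the form applied there to area-constrained spheres.
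\item[(F5)] \cite{DM} A closed connected surface in $\R^3$ satisfies $\|H-\bar H\|\le C\|\Ao\|$ for some constant $\bar H$, with $C$ universal.
\end{itemize}

\section{Finite-dimensional reduction}\label{s:red}

In this section $M$ is orientable. Take $Z$ from Lemma \ref{l:stable}. Choose $\cU$ so small that $\gamma_y$ is an immersion for all $y\in\overline\cU$, and an embedding in cases (i) and (ii). Constants are uniform in $y\in\overline\cU$ and in the small parameter
\[
\rho=a/2\pi .
\]

\subsection{Approximate solutions: thin tubes}

Put $\lambda(s)=|\gamma_y'(s)|$ and $r=1/L(\gamma_y)$. The normal bundle of $\gamma_y$ is trivial. Cover $\overline\cU$ by finitely many balls, and on each choose an orthonormal normal frame $e_1,e_2$ that is smooth in $(y,s)$. Let $\Psi(s,x)=\exp_{\gamma_y(s)}(x^1e_1+x^2e_2)$. Then
\begin{equation}\label{eq:G}
G:=\Psi^*g=\tilde\lambda^2ds^2+G_{ij}(dx^i+\zeta^ids)(dx^j+\zeta^jds),
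\end{equation}
with $\tilde\lambda(s,0)=\lambda(s)$, $\zeta=O(|x|)$ and $G_{ij}=\delta_{ij}+O(|x|^2)$.

Give $\T=S^1\times\R/2\pi\Z$ the probability measure $ds\,d\theta/2\pi$, and write $\omega(\theta)=(\cos\theta,\sin\theta)$. The unknowns are small functions $\tau:S^1\to\R$, $\xi:S^1\to\R^2$ and $v:\T\to\R$, with
\begin{equation}\label{eq:mode}
\int_0^{2\pi}v(s,\theta)\,\omega(\theta)\,d\theta=0\qquad\text{for all }s.
\end{equation}
They define a torus $F$ and a parametrized loop $c$ by
\[
F(s,\theta)=\Psi\big(s,\ \xi(s)+\rho(r+v(s,\theta))\,\omega(\theta)\big),\qquad c(s+\tau(s))=\Psi(s,\xi(s)).
\]
Note that $F$ does not depend on $\tau$. Put $D=(D_1,D_2)=(\rho\partial_s,\partial_\theta)$ and collect the unknowns in the array
\[
U=(\tau,\ \tau',\ \xi,\ \xi',\ \rho\xi'',\ v,\ Dv,\ D^2v):\T\to\R^{14}.
\]
The arrays with $\tau\in H^1$ and $\xi,v\in H^2$ form a closed subspace $X_\rho$ of $L^2(\T,\R^{14})$. It is independent of $y$ and invariant under translations of $\T$. Hence the orthogonal projection $\PP$ onto $X_\rho$ commutes with derivatives and has norm one on every $H^k$. Define
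\[
\cA=\frac{\mathrm{Area}(F)}{2\pi\rho},\qquad \cW=\frac{\rho\,W(F)}{2\pi},\qquad \cR=E_y(c)-L(c)^2,\qquad \cL=\cW+\mu(\cA-1)+\cR .
\]
The area constraint is $\cA=1$.

Call a functional \emph{regular} if it is a smooth function of $\rho$, $y$ and finitely many integrals $\int_\T f(\rho,y,s,\theta,U(s,\theta))$, with each $f$ smooth near $\rho=0$, $U=0$. The $L^2$ gradient $\nabla$ of a regular functional is a smooth map from a small ball of $H^4(\T,\R^{14})$ to $H^4(\T,\R^{14})$, with bounds independent of $\rho$.

The functionals $\cA$, $\cW$ and $\cR$ are regular. To see this, let $f=(s,\xi+\rho(r+v)\omega)$ be the coordinate expression of $F$. Then $\rho^{-1}Df$ and $\rho^{-1}D^2f$ are affine functions of $U$ that do not otherwise involve $\rho$. So the area element of $F$ is $\rho\alpha\,ds\,d\theta$ and its mean curvature is $h/\rho$, with $\alpha$ and $h$ smooth in $(\rho,y,s,\theta,U)$. Thus
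\[
\cA=\int_\T\alpha,\qquad \cW=\int_\T h^2\alpha .
\]
The Christoffel symbols enter $h$ with a factor $\rho$. At $\rho=0$, therefore, $\alpha$ and $h$ are given by the flat formulas for the constant metric $G(s,\xi)$. For $\cR$, change variable by $s\mapsto s+\tau(s)$ in $E(c)$, $L(c)$ and the Fourier coefficients of $c$.

\begin{lem}\label{l:exp}
Let $\mu=r^{-2}$. For smooth $U\in X_\rho$, up to $\rho$ times regular functionals,
\begin{align}
\cA&=rL(c)+\int_\T\lambda v+O(\|U\|_\infty^2),\label{eq:expA}\\
\cL&=E_y(c)-\big(L(c)-L(\gamma_y)\big)^2+B(U)+O(\|U\|_\infty^3),\label{eq:expL}
\end{align}
where
\[
B(U)=\int_\T\Big[\frac r{\lambda^3}\Big(\frac{|\rho\xi''|^2}2+(D_1^2v)^2\Big)+\frac2{r\lambda}(D_1D_2v)^2+\frac\lambda{r^3}(v_{\theta\theta}+v)^2\Big].
\]
\end{lem}

\begin{proof}
We may set $\rho=0$ in $\alpha$ and $h$, keeping the entries of $U$ fixed. The coefficients in \eqref{eq:G} are then evaluated at $(s,\xi)$. For the moment replace $G_{ij}$ by $\delta_{ij}$. Write $R=r+v$, and set
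\[
R_t=\frac{D_1v}{\tilde\lambda},\quad R_{t\theta}=\frac{D_1D_2v}{\tilde\lambda},\quad R_{tt}=\frac{D_1^2v}{\tilde\lambda^2},\quad b=\frac{\xi'+\zeta}{\tilde\lambda},\quad \kappa=\frac{\rho\xi''}{\tilde\lambda^2}.
\]
Let $b_1,b_2$ and $\kappa_1,\kappa_2$ be the components of $b$ and $\kappa$ along $\omega,\omega'$. Let $e_0$ be the unit normal of the $x$-plane. Then $\alpha/\tilde\lambda$ and $h$ are the area element and mean curvature of a Euclidean surface with derivatives
\begin{gather*}
f_t=e_0+b+R_t\omega,\qquad f_\theta=R_\theta\omega+R\omega',\\
f_{tt}=\kappa+R_{tt}\omega,\qquad f_{t\theta}=R_{t\theta}\omega+R_t\omega',\qquad f_{\theta\theta}=(R_{\theta\theta}-R)\omega+2R_\theta\omega' .
\end{gather*}
The vector $N=R\omega-R_\theta\omega'-\big(R(b_1+R_t)-R_\theta b_2\big)e_0$ is normal, $\alpha=\tilde\lambda|N|$, and
\begin{align*}
h|N|^3={}&\big(1+(b_1+R_t)^2+b_2^2\big)(R^2+2R_\theta^2-RR_{\theta\theta})\\
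&+2\big(Rb_2+R_\theta(b_1+R_t)\big)(RR_{t\theta}-R_tR_\theta)-(R^2+R_\theta^2)\big(R(\kappa_1+R_{tt})-R_\theta\kappa_2\big).
\end{align*}
Hence $|N|=r+v+O(|U|^2)$ and
\begin{equation}\label{eq:hN}
h|N|=1-\partial_\theta\arctan(R_\theta/R)+b_2^2+2b_2R_{t\theta}-R(\kappa_1+R_{tt})+R_\theta\kappa_2+O(|U|^3).
\end{equation}
The length element of $c$ is $\big(\tilde\lambda(1+\frac12|b|^2)+O(|U|^3)\big)ds$. We obtain \eqref{eq:expA}, and also
\begin{equation}\label{eq:h}
h-r^{-1}=-\lambda^{-2}\big(\la\rho\xi'',\omega\ra+D_1^2v\big)-r^{-2}(v_{\theta\theta}+v)+O(|U|^2).
\end{equation}
By \eqref{eq:mode}, the terms $b_2R_{t\theta}$, $R\kappa_1$ and $R_\theta\kappa_2$ have mean zero in $\theta$. The mean of $b_2^2$ is $|b|^2/2$. So \eqref{eq:hN} gives
\begin{equation}\label{eq:total}
\int_\T h\alpha=L(c)-\int_\T\tilde\lambda^{-1}(r+v)D_1^2v+O(\|U\|_\infty^3).
\end{equation}

Now restore $G_{ij}-\delta_{ij}=O(|\xi|^2)$. This does not affect \eqref{eq:expA} or \eqref{eq:h}. Up to cubic terms, its effect on $h\alpha$ can be computed with $b$, $\kappa$, $v$ and the derivatives of $v$ set to zero. The surface is then a cylinder over an ellipse. An ellipse has total curvature $2\pi$, so \eqref{eq:total} is unchanged too.

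When $D_1$ falls on $\lambda$ or on $\tilde\lambda(s,\xi(s))$ it produces a factor $\rho$. Integration by parts therefore gives, up to the permitted errors,
\[
\int_\T h\alpha=L(c)+\int_\T\frac{(D_1v)^2}\lambda,\qquad
\int_\T\frac{D_1^2v\,(v_{\theta\theta}+v)}\lambda=\int_\T\frac{(D_1D_2v)^2-(D_1v)^2}\lambda .
\]
Insert these formulas and \eqref{eq:h} into the identity
\[
\cW+r^{-2}\cA=\int_\T(h-r^{-1})^2\alpha+\frac2r\int_\T h\alpha .
\]
The products of $\xi''$ with $v$ and its derivatives integrate to zero by \eqref{eq:mode}, and the terms in $(D_1v)^2$ cancel. What remains is $B(U)+2L(c)/r$. Adding $\cR-r^{-2}$ proves \eqref{eq:expL}.
\end{proof}

\begin{lem}\label{l:coer}
There is $c_0>0$ such that, for $\rho$ small, at $U=0$ and $\mu=r^{-2}$,
\[
d^2\cL[U,U]\ge c_0\|U\|^2\qquad\text{for all }U\in X_\rho\text{ with }d\cA[U]=0 .
\]
\end{lem}

\begin{proof}
The first variation of $c$ is $\xi^ie_i-\tau\gamma_y'$. Let $\dot L$ be the first variation of its length. By \eqref{eq:convex} and \eqref{eq:expL},
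\[
\tfrac12d^2\cL[U,U]\ge c_1\|(\tau,\xi)\|_{H^1}^2+B(U)-\dot L^2-C\rho\|U\|^2
\]
with $c_1>0$. By \eqref{eq:expA}, the constraint gives
\[
r\dot L=-\int_\T\lambda(v_{\theta\theta}+v)+O(\rho\|U\|).
\]
Since $\int\lambda=1/r$, the Cauchy--Schwarz inequality yields $\dot L^2\le B(U)+C\rho\|U\|^2$. Also $\dot L^2\le C\|\xi\|_{H^1}^2$. Combining the two bounds, for $t\in(0,1)$,
\[
B(U)-\dot L^2\ge tB(U)-Ct\|\xi\|_{H^1}^2-C\rho\|U\|^2 .
\]
Fix $t$ with $Ct\le c_1/2$. It remains to note that $B$ controls the entries $\rho\xi'',v,Dv,D^2v$ in $L^2$. Indeed \eqref{eq:mode} gives $\|v\|+\|v_\theta\|+\|v_{\theta\theta}\|\le C\|v_{\theta\theta}+v\|$, and $\|D_1v\|^2\le\|v\|\|D_1^2v\|$.
\end{proof}

\subsection{The reduced functional}

\begin{pro}\label{p:lyap}
For $\rho$ small and $y\in\cU$, the system
\begin{equation}\label{eq:aux}
\PP\nabla\cL=0,\qquad \cA=1
\end{equation}
has a unique solution $(U_y,\mu_y)\in(X_\rho\cap H^4)\times\R$ in a ball of fixed radius around $(0,r^{-2})$. It is smooth in $y$, and $\|U_y\|_{H^4}\le C\rho$. The value $\psi_\rho(y)$ of $\cL$ at this solution does not depend on the frame, and
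\[
\|\psi_\rho-\psi\|_{C^2(\cU)}\le C\rho .
\]
\end{pro}

\begin{proof}
The map $(y,U,\mu)\mapsto(\PP\nabla\cL,\cA-1)$ takes values in $(X_\rho\cap H^4)\times\R$ and is smooth, with bounds independent of $\rho$. Since $\gamma_y$ is critical for $E_y$, Lemma \ref{l:exp} shows that its value at $(y,0,r^{-2})$ is $O(\rho)$, together with all derivatives in $y$. Its linearization there has the form
\[
(U,\dot\mu)\longmapsto\big(\PP(\mathsf MU+\mathsf KU+\dot\mu z),\ \la z,U\ra_{L^2}\big).
\]
Here $\mathsf M$ is a smooth matrix function, $\mathsf K$ is a finite-rank operator with smooth kernel, and $z=\nabla\cA(0)$ is smooth, all with uniform bounds.

Testing with $v\equiv1$ shows that $\|\PP z\|$ is bounded below. By Lemma \ref{l:coer} and the Lax--Milgram theorem on $X_\rho\cap z^\perp$, the linearization is invertible on $X_\rho\times\R$, uniformly in $\rho$. Difference quotients preserve $X_\rho$ and commute with $\PP$. Applying the $L^2$ estimate to them, we find by induction that the inverse is uniformly bounded on $(X_\rho\cap H^4)\times\R$ as well.

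The contraction principle now gives a unique solution, with $(U_y,\mu_y-r^{-2})=O(\rho)$. Differentiating \eqref{eq:aux} gives the same bound for the first and second derivatives of this pair in $y$. At $\rho=0$ and $U=0$ we have $\cL=\psi(y)$, so the estimate for $\psi_\rho$ follows.

A change of frame rotates $\xi$ and shifts $\theta$ by a smooth $s$-dependent angle, possibly with a reflection. It preserves \eqref{eq:mode}, $\cA$ and $\cL$, and it changes $\|U\|_{H^4}$ by a bounded factor. By uniqueness, the solutions in two frames correspond to each other.
\end{proof}

\begin{pro}\label{p:var}
For $\rho$ small, if $y\in\cU$ is a critical point of $\psi_\rho$, then $\cR=0$ at $U_y$, and the corresponding torus $F$ is a smooth area-constrained Willmore surface of area $a$.
\end{pro}

\begin{proof}
Let $F$ and $c$ correspond to $U_y$. They are of class $H^6\subset C^{4,1/2}$ and $H^5$, respectively. Put $\varepsilon=\|\Pi c-y\|$.

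\emph{Step 1: the differential of $\cR$ is $O(\varepsilon)$.} Variations of $\tau$ reparametrize $c$ and leave $\cW$, $\cA$ and $L(c)$ fixed. So \eqref{eq:aux} implies $(|c'|^2)'=2\Lambda\la\Pi c-y,c'\ra$. Since $|c'|$ is bounded below, $\||c'|-L(c)\|_\infty\le C\varepsilon$. For a variation $\dot c$ of the loop,
\[
d\cR[\dot c]=2\int\big(|c'|-L(c)\big)\Big\la\frac{c'}{|c'|},\dot c'\Big\ra+2\Lambda\int\la\Pi c-y,\dot c\ra .
\]
Hence
\begin{equation}\label{eq:dR}
|d\cR[\dot c]|\le C\varepsilon\|\dot c\|_{H^1}.
\end{equation}

\emph{Step 2: every normal variation is available.} In the coordinates $(s,x)$, the unit conormal of $F$ is $(0,\omega)+O(\rho)$ in $H^4$. So the map sending $(\dot\xi,\rho\dot v)$ to the normal velocity of $F$ is an $O(\rho)$ perturbation, in $H^4$ operator norm, of
\[
(\dot\xi,\rho\dot v)\longmapsto\la\dot\xi,\omega\ra+\rho\dot v .
\]
By \eqref{eq:mode} it is an isomorphism onto $H^4(\T)$, with uniformly bounded inverse.

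\emph{Step 3: $\varepsilon=0$.} Let $\dot y\in Y$ be a unit vector and $\dot\gamma$ the corresponding derivative of $\gamma_y$. Varying $y$ at fixed $U$ moves $F$ with normal velocity $\la\dot\gamma,\omega^ie_i\ra+O(\rho)$ in $H^4$. By Step 2 there is a variation $(\dot\xi,\dot v)$ that cancels this normal velocity exactly, and it satisfies $\dot\xi^i=-\la\dot\gamma,e_i\ra+O(\rho)$ in $H^4$. Put $\dot\tau=\la\dot\gamma,\gamma_y'\ra/\lambda^2$.

Under the combined variation $(\dot y,\dot\tau,\dot\xi,\dot v)$, the torus moves tangentially, so $\cW$ and $\cA$ are stationary. The loop moves with velocity
\[
\dot c(s+\tau(s))=\dot\gamma+\dot\xi^ie_i-\dot\tau\gamma_y'+O(\rho)=O(\rho)\qquad\text{in }H^1 .
\]
By \eqref{eq:aux}, variations of $U$ and $\mu$ do not change $\cL$ to first order. So the derivative of $\cL$ under the combined variation is $d\psi_\rho[\dot y]$, and \eqref{eq:dR} gives
\[
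d\psi_\rho[\dot y]=-2\Lambda\la\Pi c-y,\dot y\ra_{L^2}+O(\rho\varepsilon).
\]
Thus $\|\nabla\psi_\rho(y)\|\ge(2\Lambda-C\rho)\varepsilon$, and $\varepsilon=0$ at a critical point.

By Step 1, $c$ now has constant speed, $\cR=0$ and $d\cR=0$. By \eqref{eq:aux} and Step 2, $\cW+\mu_y\cA$ is stationary under all normal variations of $F$. So $F$ solves \eqref{eq:EL}. Writing the surface locally as a graph and using elliptic regularity, we see that it is smooth.
\end{proof}

\section{Energy expansions}\label{s:exp}

In this section we prove \eqref{eq:strict} in the four cases of Theorem \ref{t:2}. We write $\Ric^\circ$ for the trace-free Ricci tensor.

\subsection{Small copies of Euclidean surfaces}

\begin{lem}\label{l:small}
Let $\Sigma\subset T_PM$ be a closed surface of genus $p$ and Euclidean area one. Then
\begin{equation}\label{eq:upper}
w_p(a)\le W_0(\Sigma)-\tfrac23a\,\Sc_P+4a\int_\Sigma\Ric_P^\circ(n,n)\,d\sigma_0+O(a^{3/2}).
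\end{equation}
Moreover
\begin{equation}\label{eq:w0}
w_0(a)=16\pi-\tfrac23a\max_M\Sc+O(a^{3/2}),
\end{equation}
and as $a\to0$ minimizing spheres accumulate only at maximum points of $\Sc$.
\end{lem}

The statements on spheres go back to Lamm--Metzger \cite{LM}, and the expansion for the Clifford torus is in \cite{IMM1}.

\begin{proof}
Choose $f$ with $f(P)=0$ and $df(P)=0$ such that $e^{-2f}g$ has zero Ricci tensor at $P$. In dimension three its full curvature then vanishes at $P$, so in its normal coordinates $g=e^{2f}(\delta+O(|x|^3))$. In these coordinates take the dilate of $\Sigma$ with $g$-area $a$. The dilation factor is $\sqrt a(1+O(a))$. By conformal invariance, $\int|\Ao|^2$ differs from its Euclidean value by $O(a^{3/2})$. Since $-4K=-\frac23\Sc+4\Ric^\circ(n,n)$, formula \eqref{eq:GB} gives \eqref{eq:upper}. A round sphere gives the upper bound in \eqref{eq:w0}.

Let $S$ be a minimizing sphere, and use normal coordinates of $g$ at a point $P\in S$. By (F3) and \eqref{eq:compare}, $S$ has diameter $O(\sqrt a)$ and $W_0(S)\le16\pi+Ca$. By (F5), $\|H_0-\bar H\|=O(\sqrt a)$. For a trace-free symmetric matrix $T$ we have $\int_S\la Tx,n_0\ra\,d\sigma_0=0$, and so
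\[
\int_ST(n_0,n_0)\,d\sigma_0=-\int_S\operatorname{div}_S(Tx)\,d\sigma_0=-\int_S(H_0-\bar H)\la Tx,n_0\ra\,d\sigma_0=O(|T|a^{3/2}).
\]
Take $T=\Ric_P^\circ$. Then \eqref{eq:GB} gives $W(S)\ge16\pi-\frac23a\,\Sc_P-Ca^{3/2}$, which proves the remaining claims.
\end{proof}

The minimizers in (F1) are not known explicitly for $p\ge2$. The next lemma gives all the information on them that we need for (b).

\begin{lem}\label{l:aniso}
Every closed embedded surface in $\R^3$ of genus $p\ge1$ has a compact M\"obius image for which $\int n\otimes n\,d\sigma_0$ is not a multiple of the identity.
\end{lem}

\begin{proof}
The surface has a non-umbilic point. After a similarity, it is near that point the graph of $q(x)+O(|x|^3)$ over a small disc $|x|<\eta$, where $q$ is a quadratic form with trace-free part $q^\circ=x_1^2-x_2^2$. Dilate by $1/\varepsilon$, translate by $(0,0,1)$, and invert in the unit sphere. The image of the complement of the graph has area $O(\varepsilon^2)$.

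Before the inversion, the graph consists of the points $X=(x,u(x))$ with $|x|<\eta/\varepsilon$, where
\[
u=1+\varepsilon q+O(\varepsilon^2|x|^3),\qquad \nabla u=\varepsilon\nabla q+O(\varepsilon^2|x|^2).
\]
The inversion multiplies the area element by $|X|^{-4}$ and changes the normal to $\tilde n=n-2\la n,X\ra X/|X|^2$. Put $\varrho=1+|x|^2$. Then
\begin{align*}
(\tilde n_1,\tilde n_2)&=-\frac{2x}\varrho+\varepsilon\Big(-\nabla q+\frac{2qx}\varrho+\frac{4qx}{\varrho^2}\Big)+O(\varepsilon^2|x|^2),\\
d\tilde\sigma&=\varrho^{-2}\Big(1-\frac{4\varepsilon q}\varrho+O(\varepsilon^2|x|^2)\Big)dx .
\end{align*}
In the integral of $\tilde n_1^2-\tilde n_2^2$ the term of order zero vanishes by symmetry. What is left is
\[
\varepsilon\int_{\R^2}\Big(\frac{2\la\nabla q^\circ,\nabla q\ra}{\varrho^3}-\frac{8q^\circ q}{\varrho^4}-\frac{32q^\circ q}{\varrho^5}\Big)dx+O(\varepsilon^2|\log\varepsilon|)
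=\pi\Big(4-\frac43-\frac43\Big)\varepsilon+o(\varepsilon).
\]
This is non-zero for small $\varepsilon$.
\end{proof}

\subsection{Attaching handles to a minimizing sphere}

\begin{pro}\label{p:glue}
Let $a$ be small and let $S$ be a sphere attaining $w_0(a)$. If $S$ is not totally umbilic, then \eqref{eq:strict} holds for every $p\ge1$.
\end{pro}

\begin{proof}
Here $a$ is fixed, and constants may depend on $S$. Since $H\not\equiv0$, the sphere $S$ is critical for $I=W-\mu\,\mathrm{Area}$, for some $\mu\in\R$.

In normal coordinates $X=(x,z)\in\R^2\times\R$ at a non-umbilic point, $S$ is locally the graph of $\varphi(x)=q(x)+O(|x|^3)$, where $q$ is a quadratic form with non-zero trace-free part. Pull back $g$ by $(x,z)\mapsto(x,z+\varphi(x))$. Then $S$ becomes $\{z=0\}$, and the metric becomes
\[
\hat g=g_0+\mathsf k+O(|X|^2).
\]
The tensor $\mathsf k$ is linear in $X$. It is the Lie derivative of the Euclidean metric $g_0$ along $V=q(x)\partial_z$.

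Invert a Euclidean minimizer of genus $p$ about one of its non-umbilic points. The result is a Willmore surface $N$ with $W_0(N)=\beta_p-16\pi$, see \cite{BK}. After a rigid motion, $N$ is outside a compact set the graph of
\[
u(x)=\frac{Q(x)}{|x|^2}+O(|x|^{-1}),
\]
where $Q$ is a non-zero trace-free quadratic form. This expansion may be differentiated. Rotate $N$ about the vertical axis so that $\Gamma:=\int_{|x|=1}Qq>0$.

Fix a small disc of $S$ around the origin, and a cut-off function $\chi$ supported in it and equal to $1$ near the origin. Replace the disc by $\delta N$, with its end changed to the graph of $u_\delta=\chi(x)\,\delta u(x/\delta)$. This gives a surface $S_\delta$ of genus $p$. Put $t=\delta^{3/4}$. We estimate $I(S_\delta)$ separately on $|x|<t$ and on $|x|>t$.

\emph{The inner part.} Its area is $O(t^2)$, and $|X||A_0|\le C$ on it. The density of $I$ equals $H_0^2d\sigma_0$, plus the linearization of this density in the direction $\mathsf k$, plus $O(|X|^2|A_0|^2+1)\,d\sigma_0$. The last term integrates to $O(t^2)$. By scaling, the integral of the linear term is $\delta$ times the first variation of $W_0$ along $V$ on $N\cap\{|x|<R\}$, where $R=t/\delta$.

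Since $N$ is Willmore, this first variation is a boundary term. The Euclidean Willmore density of a graph is $\cD_0=(\Delta u)^2+O(|\nabla u|^2|\nabla^2u|^2)$, and $\Delta u=-4Q/|x|^4+O(|x|^{-3})$. With $\partial_r$ the radial derivative, the boundary term is therefore
\[
2\int_{|x|=R}\big(\Delta u\,\partial_rq-q\,\partial_r\Delta u\big)+O(R^{-2})=-32\,\Gamma+O(R^{-1}).
\]
So the inner part contributes
\begin{equation}\label{eq:inner}
W_0\big(\delta N\cap\{|x|<t\}\big)-32\,\Gamma\delta+O(t^2+\delta^2/t).
\end{equation}

\emph{The outer part.} Here $|\nabla^ju_\delta|\le C\delta|x|^{-j}$ for $j\le2$. Let $\cD[w]$ be the density of $I$ for the graph of a function $w$ in the metric $\hat g$. Then $\cD-\cD_0$ is a quadratic polynomial in $\nabla^2w$ with coefficients smooth in $(x,w,\nabla w)$. Its leading coefficients vanish at $(x,w)=0$. Hence
\[
\cD[u_\delta]=\cD_0[u_\delta]+\cD[0]+\big(b^{ij}\partial_{ij}u_\delta+b^i\partial_iu_\delta+b\,u_\delta\big)+O(\delta^2|x|^{-3}),
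\]
where the bracket is the linearization of $\cD$ at $w=0$. The error integrates to $O(\delta^2/t)$.

The coefficients in the bracket are smooth in $x$, and $b^{ij}(0)$ is a multiple of the identity because $\hat g(0)=g_0$. Integrate the bracket by parts. The interior term vanishes since $S$ is critical for $I$. The boundary terms are bounded by
\[
C\int_{|x|=t}\big(|\partial_ru_\delta|+t|\nabla u_\delta|+|u_\delta|\big)\le C(\delta^2/t+t\delta),
\]
where we used that $Q/|x|^2$ has zero radial derivative. The cut-off changes the integral of $\cD_0$ by $O(\delta^2)$. So the outer part, together with the rest of $S$, contributes
\begin{equation}\label{eq:outer}
I(S)+W_0\big(\delta N\cap\{|x|>t\}\big)+O(t^2+\delta^2/t).
\end{equation}

Adding \eqref{eq:inner} and \eqref{eq:outer},
\[
I(S_\delta)=I(S)+\beta_p-16\pi-32\,\Gamma\delta+O(\delta^{5/4}).
\]
The area of $S_\delta$ is $a+O(\delta)$. Restore it to $a$ by a normal variation of size $O(\delta)$, supported outside the disc, where $H\ne0$. This changes $I$ by $O(\delta^2)$, because $S$ is critical. For small $\delta$ we obtain \eqref{eq:strict}.
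\end{proof}

\begin{lem}\label{l:umb}
Suppose there are totally umbilic spheres $S_k$ attaining $w_0(a_k)$, with $a_k\to0$. Then at some maximum point of $\Sc$ the form $(\nabla^2_{\nu,\nu}\Ric)(\nu,\nu)$ is divisible by $|\nu|^2$.
\end{lem}

\begin{proof}
On $S_k$ the Codazzi equation reads $dH=-2\Ric(n,\cdot)$. Taking the divergence and using the contracted Bianchi identity,
\[
\Delta H=2(\nabla_n\Ric)(n,n)-\partial_n\Sc+H\big(3\Ric(n,n)-\Sc\big).
\]
Since $W(S_k)\to16\pi$, for a suitable choice of normal there is a point $P_k\in S_k$ where $H=2/r$, with $r\sim\sqrt{a_k/4\pi}$. As $|dH|\le C$, we have $H=2/r+O(r)$ on the intrinsic ball of radius $10r$ around $P_k$. The Gauss curvature there is $r^{-2}+O(1)$, so by the Bonnet--Myers argument this ball is all of $S_k$. Now \eqref{eq:EL} becomes
\begin{equation}\label{eq:umb}
4\Ric(n,n)-\Sc+H^{-1}\big(2(\nabla_n\Ric)(n,n)-\partial_n\Sc\big)=\mathrm{const}.
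\end{equation}

Take normal coordinates $x$ at $P_k$, and let $\nu\in S^2$ be the components of $n$ in the radially parallel frame. Umbilicity gives $d\nu=dx/r+O(r)$. So $\nu:S_k\to S^2$ is onto, and $x=x_k+r\nu+O(r^3)$ with a constant $x_k=O(r)$. By Taylor expansion at $P_k$, the left side of \eqref{eq:umb} is a polynomial of degree at most three in $\nu$, plus
\[
3r^2(\nabla^2_{\nu,\nu}\Ric)_{P_k}(\nu,\nu)+O(r^3).
\]
Hence the projection of the quartic form onto the spherical harmonics of degree four is $O(r)$. At a limit point of $P_k$ this projection vanishes, which means that the form is divisible by $|\nu|^2$. That point is a maximum of $\Sc$ by Lemma \ref{l:small}.
\end{proof}

\begin{pro}\label{p:strict}
For $a$ small, \eqref{eq:strict} holds in each of the cases (a)--(d) of Theorem \ref{t:2}.
\end{pro}

\begin{proof}
Case (a) is Proposition \ref{p:glue}. By Lemma \ref{l:umb}, (c) implies (a) for all small $a$.

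In case (b), let $P$ be a maximum point of $\Sc$ with $\Ric_P^\circ\ne0$. By (F1) and Lemma \ref{l:aniso} there is a surface $\Sigma$ of genus $p$ and area one with $W_0(\Sigma)=\beta_p$, for which $\int n\otimes n$ has non-zero trace-free part. The action of $SO(3)$ on trace-free symmetric matrices is irreducible and non-trivial. So the function $R\mapsto\int_{R\Sigma}\Ric_P^\circ(n,n)$ on $SO(3)$ has mean zero and is not identically zero. Choose $R$ where it is negative, and compare \eqref{eq:upper} with \eqref{eq:w0}.

In case (d), take the Clifford torus of revolution with area one and axis $\nu$. It has $\int n\otimes n=\frac14(\mathrm{Id}+\nu\otimes\nu)$, so \eqref{eq:upper} reads
\[
w_1(a)\le8\pi^2-a\big(\Sc_P-\Ric_P(\nu,\nu)\big)+O(a^{3/2}).
\]
Since $\beta_1=8\pi^2$, the claim follows from \eqref{eq:A1} and \eqref{eq:w0}.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

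\subsection{Proof of Theorem \ref{t:1}}

For the statement on immersed tori we may pass to the orientation cover, so assume that $M$ is orientable. By Proposition \ref{p:lyap} and Lemma \ref{l:stable}, for every small $\rho$ the function $\psi_\rho$ has a critical point $y\in\cU$ with $\psi_\rho(y)=\ell^2+O(\rho)$. Proposition \ref{p:var} gives a smooth area-constrained Willmore torus $\Sigma_a$ of area $a=2\pi\rho$. Its energy is
\[
W(\Sigma_a)=\frac{2\pi}\rho\,\psi_\rho(y)=\frac{4\pi^2\ell^2}a+O(1).
\]
It lies within Hausdorff distance $O(\rho)$ of $\gamma_y$. As $\rho\to0$, the points $y$ accumulate only at critical points of $\psi$ at level $\ell^2$, and these correspond to closed geodesics of length $\ell$.

In cases (i) and (ii), the curves $\gamma_y$ with $y\in\overline\cU$ form a compact family of embeddings. So $\Psi$ is an embedding of $S^1\times\{|x|<\eta\}$ for a fixed $\eta>0$. For each $s$, the curve $\theta\mapsto\xi(s)+\rho(r+v)\omega$ is a radial graph around $\xi(s)$ inside this disc. Hence $\Sigma_a$ is embedded. \hfill$\Box$

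\begin{rem}\label{r:nonor}
Orientability was used only to trivialize the normal bundles. Embedded tori therefore exist also for every metric on a non-orientable $M$ that satisfies the following condition: some orientation-preserving element of $\pi_1(M)$ lies outside the normal subgroup generated by the squares of the orientation-reversing elements. An example is $\R P^2\times S^1$.

Indeed, in Case 1 of Lemma \ref{l:stable}, minimize length among the loops representing such elements. If a minimizer splits at a double point as $c_1c_2$, minimality forces both $c_1$ and $c_2$ to reverse orientation. Then $c_1c_2^{-1}$ is also a minimizer, hence smooth. So the geodesic loop $c_2$ has opposite initial and final velocities, which is impossible.
\end{rem}

\subsection{Proof of Theorem \ref{t:2}}

By Proposition \ref{p:strict}, it is enough to show that $w_p(a)$ is attained by a smooth embedded surface when $a$ is small and \eqref{eq:strict} holds. We pass to subsequences without comment.

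Let $f_k:\Sigma\to M$ be a minimizing sequence. By \eqref{eq:upper} and (F3), the images lie in a fixed closed ball $\mathcal B$ of radius $C\sqrt a$. Use normal coordinates centred at any point of $\mathcal B$. By \eqref{eq:GB} and \eqref{eq:compare},
\[
W_0(f_k)\le\beta_p+Ca<\omega_p
\]
if $a$ is small in terms of $(M,g)$ and $p$. From now on $a$ is fixed.

Write $f_k=\Theta_k\circ\phi_k$ as in (F2), with $\phi_k$ translated so as to be bounded. Since $|\Delta_{\bar g_k}\phi_k|=e^{2u_k}|H_0(\phi_k)|$, the $\phi_k$ are bounded in $W^{2,2}\cap W^{1,\infty}$. They converge weakly to a weak immersion $\phi$. Let $d$ be the distance of $\bar g$.

\emph{Step 1: there is $c>0$ with $|\phi_k(x)-\phi_k(x')|\ge c\,d(x,x')$ for all $x,x'$ and large $k$.} Otherwise there are $x_k\ne x_k'$ for which the ratio tends to zero. Put $t_k=d(x_k,x_k')$. The maps $(\phi_k-\phi_k(x_k))/t_k$, defined on $(\Sigma,t_k^{-2}\bar g_k,x_k)$, converge locally to a weak immersion of $\Sigma$ or of $\R^2$ for which the origin has two distinct preimages.

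The blow-ups of a weak immersion at any point subconverge to injective linear maps, since the $L^2$ norm of the Hessian on small discs tends to zero. So the limit has area at least $(2\pi-o(1))t^2$ in the ball $B_t$, as $t\to0$.

On the other hand, let $\Sigma_k$ be the rescaled closed surfaces. Simon's monotonicity identity \cite[Section 1]{Si} gives $|\Sigma_k\cap B_t|\le Ct^2$ and
\[
\frac{|\Sigma_k\cap B_t|}{t^2}\le\frac{W_0(\phi_k)}{16}+\frac1{2t^2}\int_{\Sigma_k\cap B_t}|X||H_0|\,d\sigma_0 .
\]
Let $\mathfrak m$ be a weak limit of the measures $H_0^2d\sigma_0$ on $\R^3$. By Cauchy--Schwarz, the upper limit in $k$ of the last term is at most $C\mathfrak m(\overline{B_t}\setminus\{0\})^{1/2}$, which tends to zero with $t$. Hence $\limsup W_0(\phi_k)\ge32\pi$, a contradiction.

\emph{Step 2: the compact case.} Either $\Theta_k$ is a similarity, or it multiplies lengths at $X$ by $c_k|X-z_k|^{-2}$, with $d_k:=\operatorname{dist}(z_k,\phi_k(\Sigma))>0$. Suppose that the $\Theta_k$ are similarities or that $d_k$ is bounded below. Then the ratio between the largest and smallest length factor on $\phi_k(\Sigma)$ is bounded. By the area constraint, the factor itself is bounded above and below.

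So $f_k$ converges weakly, as $\phi_k$ does, to a weak immersion $f$ with area $a$ and $W(f)\le w_p(a)$. By Subsection \ref{ss:facts}, $f$ minimizes $W$ among nearby weak immersions of area $a$. Dilations change its area to first order, so a Lagrange multiplier exists, and $f$ is smooth by (F4). Since $W_0(f)<32\pi$, it is embedded by (F1). This proves the theorem in the compact case.

\emph{Step 3: the limit sphere when $d_k\to0$.} Let $\phi_k(x_k)$ be a point nearest to $z_k$, with $x_k\to x_\infty$. By Step 1, $|\phi_k(x)-z_k|$ is comparable to $d_k+d(x,x_k)$. The area constraint then makes $c_k$ comparable to $d_k$. So the length factor of $f_k$ is comparable to
\begin{equation}\label{eq:factor}
\frac{d_k}{(d_k+d(x,x_k))^2}.
\end{equation}
Take a chart at $x_\infty$ in which $\bar g(x_\infty)$ is Euclidean. The maps $\zeta\mapsto f_k(x_k+d_k\zeta)$ converge weakly in $W^{2,2}_{\rm loc}(\mathbb C)$ to a map $S$. This map is conformal for the Euclidean metric, has length factor comparable to $(1+|\zeta|^2)^{-1}$, and has square-integrable mean curvature. In the coordinate $1/\zeta$ it is Lipschitz and non-degenerate near the origin, with Laplacian in $L^2$. So $S$ is a weak immersion of the sphere.

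By \eqref{eq:factor}, the area of $f_k$ outside $\{|\zeta|<R\}$ is $O(R^{-2})$. Therefore
\begin{equation}\label{eq:S}
|S|=a,\qquad W(S)\ge w_0(a),\qquad \int_{f_k}K\,d\sigma\to\int_SK\,d\sigma .
\end{equation}

\emph{Step 4: $d_k\to0$ contradicts \eqref{eq:strict}.} By \eqref{eq:factor} there are discs $\Delta_k\subset\Sigma$ such that $f_k(\Sigma\setminus\Delta_k)$ converges to a point $P\in\mathcal B$. We claim that the coordinates may be assumed to be centred at $P$. To see this, repeat the argument in normal coordinates at $P$. Either Step 2 applies and we are done, or we obtain new discs $\Delta_k'$ and a new point $P'$. Since $p\ge1$, the set $\Sigma\setminus\Delta_k$ is not contained in a disc, so it meets $\Sigma\setminus\Delta_k'$. Hence $P'=P$, which proves the claim.

Fix $\eta>0$. The image of $\Sigma_\eta=\{d(\cdot,x_\infty)>\eta\}$ under $f_k$ shrinks to the origin, and its area tends to zero. By \eqref{eq:compare} and M\"obius invariance,
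\[
\int_{f_k|_{\Sigma_\eta}}|\Ao|^2d\sigma=\int_{\phi_k|_{\Sigma_\eta}}|\Ao_0|^2d\sigma_0+o(1).
\]
For large $k$ the regions $\Sigma_\eta$ and $\{|\zeta|<R\}$ are disjoint. Apply lower semicontinuity on each, and then let $\eta\to0$ and $R\to\infty$. With \eqref{eq:GB} and \eqref{eq:S} this gives
\begin{align*}
w_p(a)&\ge2\int_\phi|\Ao_0|^2d\sigma_0+2\int_S|\Ao|^2d\sigma+16\pi(1-p)-4\int_SK\,d\sigma\\
&=W_0(\phi)+W(S)-16\pi\ \ge\ \beta_p+w_0(a)-16\pi .
\end{align*}
This contradicts \eqref{eq:strict}, so the compact case occurs. \hfill$\Box$

\end{document}
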